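\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,tabularx,times,geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\newcommand{\prob}[1]{\textsc{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\red}[1]{\xrightarrow{#1}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\Peel}{\mathsf{Peel}}
\newcommand{\parent}{\mathsf{parent}}

\begin{document}

\title{A Linear-Time Algorithm for MCS Partial Search Order on Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial search order problem (\prob{PSOP}) of maximum cardinality search (MCS) asks whether a graph has an MCS ordering that extends a given partial order on its vertices. Rong, Yang, and Li [MFCS 2023] solved it on chordal graphs in $O(n^4)$ time. We give a deterministic algorithm that solves it in $O(n+m+r)$ time on chordal graphs with $n$ vertices and $m$ edges, where the partial order is given by any $r$ pairs that generate it. If the graph is given by a clique tree, the time is linear in $r$ and the total size of the maximal cliques. The algorithm builds the ordering backwards, and its key feature is that a failed recursive call can later be resumed without undoing any work. We also show that the problem is NP-complete on graphs that become chordal after the deletion of one vertex, and that listing all possible start vertices is at least as hard as detecting a triangle.
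\end{abstract}

\section{Introduction}

Maximum cardinality search (MCS) repeatedly visits a vertex with the largest number of visited neighbors. Tarjan and Yannakakis~\cite{TY84} used it to recognize chordal graphs in linear time. Since ties may be broken arbitrarily, a graph usually has many MCS orderings, and several well-studied problems ask for one with an additional property. In the end-vertex problem of Corneil, K\"ohler, and Lanlignel~\cite{CKL10}, the last vertex is prescribed. Rong, Cao, Wang, and Wang~\cite{RCWW22} showed that for MCS this problem is solvable in $O(n^2)$ time on chordal graphs and is NP-complete on weakly chordal graphs. In the search tree recognition problems studied by Beisegel et al.~\cite{BDK21}, the ordering has to produce a prescribed spanning tree.

Scheffler~\cite{Sch22,Sch25} introduced the partial search order problem (\prob{PSOP}), in which the ordering has to extend a given partial order. It contains the end-vertex problem and the rooted $\mathcal{F}$-tree recognition problem as special cases. He solved the \prob{PSOP} of MCS on split graphs in linear time and asked about chordal graphs. Rong, Yang, and Li~\cite{RYL23} answered with a dynamic programming algorithm that runs in $O(n^4)$ time, and they posed the improvement of this bound as an open problem. To our knowledge it is still the best bound. For instance, Krowiorz and Scheffler~\cite{KS26} recently used it to recognize rooted generalized search trees of MCS on chordal graphs in $O(n^4)$ time.

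We solve the \prob{PSOP} of MCS on chordal graphs in linear time (Theorem~\ref{thm-main}). The running time is $O(n+m+r)$, where $r$ is the number of given precedence pairs. The pairs need not be transitively closed, and the graph need not be connected. Given a clique tree, the algorithm takes only $O(s+r)$ time, where $s$ is the total size of the maximal cliques; note that $s$ can be $O(n)$ when $m=\Theta(n^2)$. Two hardness results delimit the theorem. The problem becomes NP-complete as soon as one vertex may be added to a chordal graph (Theorem~\ref{thm-np}). Moreover, a linear-time algorithm listing \emph{all} possible start vertices would detect triangles in quadratic time (Theorem~\ref{thm-triangle}).

Our starting point comes from~\cite{RCWW22,RYL23}: a chordal graph is decomposed recursively along its minimum separators into parts, called units in~\cite{RYL23}, which MCS handles one after another. The algorithm of~\cite{RYL23} evaluates every unit for every possible first clique. We instead peel units off the end of the ordering, so that the start is never guessed. An attempt to peel a unit may fail, in which case the unit is kept for the front of the ordering. The main new observation is that the requirement then imposed on the unit is a relaxation of the one under which it failed. The failed computation can therefore be suspended and later resumed. We combine this with a way of charging each precedence pair to a constant number of places in the decomposition.

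\section{Preliminaries}

This section fixes notation and collects basic facts. Running times refer to the word RAM. Orderings are written as sequences, and $\sigma\lambda$ is the concatenation of $\sigma$ and $\lambda$. An ordering \emph{starts with} (\emph{ends with}) a set $S$ if the elements of $S$ form a prefix (suffix) of it.

\subsection{Graphs}

Graphs are finite, simple, and undirected. For a graph $G$ we write $n=|V(G)|$ and $m=|E(G)|$, and $G[X]$ is the subgraph induced by $X$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. A vertex is \emph{simplicial} if its neighbors form a clique. A graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{lemma}[\cite{Dir61}]\label{lem-dirac}
A chordal graph that is not complete has two nonadjacent simplicial vertices. Consequently, if $B\neq V(G)$ is a clique of a chordal graph $G$, then some vertex outside $B$ is simplicial.
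\end{lemma}

A set $X\subseteq V(G)$ \emph{shrinks} to $Y\subseteq X$ if $Y$ is obtained from $X$ by repeatedly deleting a vertex that is simplicial in the subgraph induced by the current set.

\subsection{The Partial Search Order Problem}

We represent precedence constraints by a set $R$ of $r$ ordered pairs of distinct vertices, called \emph{arcs}. If $(x,y)\in R$, then $y$ is an \emph{out-neighbor} of $x$. An ordering of $V(G)$ \emph{extends} $R$ if $x$ precedes $y$ for every $(x,y)\in R$. A partial order can thus be given by all its comparable pairs, by its cover pairs, or by anything in between.

\begin{center}\small
\begin{tabularx}{0.95\textwidth}{lX}
\toprule
\multicolumn{2}{l}{\prob{PSOP-MCS}}\\ \midrule
\textbf{Given:} & A graph $G$ and a set $R$ of arcs on $V(G)$.\\
\textbf{Question:} & Does some MCS ordering of $G$ extend $R$?\\ \bottomrule
\end{tabularx}
\end{center}

If $R$ has a directed cycle, the answer is no, and this is detected in $O(n+r)$ time. We therefore assume that $R$ is acyclic.

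\subsection{Clique Trees}

A \emph{tree decomposition} of $G$ is a tree whose nodes are subsets of $V(G)$, called \emph{bags}, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. We use three standard facts. Pairwise intersecting subtrees of a tree have a common node (the Helly property). Every clique lies in a bag. The intersection of two bags is contained in every bag on the path between them.

A \emph{clique tree} is a tree decomposition whose bags are the maximal cliques, each occurring once. Every chordal graph has a clique tree, and one can be computed in $O(n+m)$ time~\cite{BP93}. (For a disconnected graph, join clique trees of the components arbitrarily.) The \emph{label} of an edge $KK'$ of the tree is $K\cap K'$, and its \emph{weight} is $|K\cap K'|$. By maximality, the weight is smaller than both $|K|$ and $|K'|$.

We root the clique tree arbitrarily and let $K^v$ be the clique containing $v$ that is closest to the root. Let $s$ be the sum of the sizes of the maximal cliques. No maximal clique is contained in its parent, so each equals $K^v$ for some $v$. As $|K^v|\leq\deg(v)+1$, we have $n\leq s\leq n+2m$.

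\subsection{Maximum Cardinality Search}

During a search, the \emph{count} of an unvisited vertex is the number of its visited neighbors. An \emph{MCS ordering} is obtained by repeatedly visiting an unvisited vertex of maximum count.

\begin{lemma}[\cite{TY84}]\label{lem-ty}
In an MCS ordering of a chordal graph, the earlier neighbors of every vertex form a clique.
\end{lemma}

The next two lemmas are elementary, and we include proofs for completeness.

\begin{lemma}\label{lem-restrict}
If $X$ shrinks to $Y$, then the restriction to $Y$ of any MCS ordering of $G[X]$ is an MCS ordering of $G[Y]$.
\end{lemma}

\begin{proof}
It suffices to treat $Y=X\setminus\{p\}$ with $p$ simplicial in $G[X]$. Before $p$ is visited, the counts in the two graphs agree. Let $c$ be the count of $p$ when it is chosen. At that moment all counts are at most $c$. Every unvisited neighbor of $p$ has count exactly $c$, because it is adjacent to all visited neighbors of $p$.

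Suppose that $j\geq0$ vertices have been visited after $p$, all of them neighbors of $p$, and that $p$ still has an unvisited neighbor. In $G[X]$, the unvisited neighbors of $p$ have count $c+j+1$, and all other counts are at most $c+j$. So the next vertex is again a neighbor of $p$. Its count in $G[Y]$ is $c+j$, which is maximum there. Once all neighbors of $p$ are visited, the counts in the two graphs agree again.
\end{proof}

For an integer $k\geq0$, call $X$ \emph{$k$-solid} if $|X|\geq k$ and $G[X\setminus Z]$ is connected whenever $|Z|<k$. Every set is $0$-solid, and every clique with at least $k$ vertices is $k$-solid.

\begin{lemma}\label{lem-solid}
Let $G$ be chordal and let $X\subseteq V(G)$.
\begin{enumerate}
\item[(i)] If $G[X]$ has a tree decomposition whose bags are $k$-solid and whose adjacent bags share at least $k$ vertices, then $X$ is $k$-solid.
\item[(ii)] If $X$ is $k$-solid, then the $i$-th vertex of any MCS ordering of $G[X]$ has at least $\min\{k,i-1\}$ earlier neighbors.
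\end{enumerate}
\end{lemma}

\begin{proof}
(i) After fewer than $k$ vertices are deleted, every bag still induces a connected graph, and adjacent bags still intersect.

(ii) Let $Z$ be the set of earlier neighbors of the $i$-th vertex $v$, and suppose that $|Z|<\min\{k,i-1\}$. Choose a vertex $u\notin Z$ before $v$, and a shortest $v$-$u$ path in $G[X\setminus Z]$. The neighbor of $v$ on this path is later than $v$. Hence the latest vertex of the path is an inner vertex. It has two nonadjacent earlier neighbors, contrary to Lemma~\ref{lem-ty}.
\end{proof}

\section{Assemblies of Clique Trees}\label{sec-structure}

Throughout this section, $G$ is a chordal graph and $R$ is an acyclic set of arcs. We first study a single level of the decomposition, then take the arcs into account, and finally describe all levels. The following notion plays the role of the layer structure of~\cite{RYL23}, but it has no root.

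\begin{definition}[Assembly]
A \emph{$k$-assembly} is a nonempty family $\A$ of $(k+1)$-solid sets, called \emph{units}, which are the bags of a tree decomposition of $G[\bigcup\A]$ in which any two adjacent bags intersect in a clique of size exactly $k$. The \emph{boundary} $\partial U$ of a unit $U$ is the set of its vertices that lie in another unit. If $|\A|\geq2$ and $|\partial U|=k$, then $U$ is \emph{pendant}.
\end{definition}

Two distinct units share at most $k$ vertices, and these form a clique. If $|\A|\geq2$, then every boundary has at least $k$ vertices, and every leaf of the tree decomposition is pendant. By Lemma~\ref{lem-solid}(i), the set $\bigcup\A$ is $k$-solid.

In the next three properties, $\A$ is a $k$-assembly with at least two units, and $X=\bigcup\A$. For a pendant unit $U$ we write $X\ominus U=X\setminus(U\setminus\partial U)$, which is the union of the other units.

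\begin{property}\label{ppt-remove}
Let $U$ be pendant. Then $\partial U$ is a clique, no edge joins $U\setminus\partial U$ to $X\setminus U$, the family $\A\setminus\{U\}$ is a $k$-assembly, and $X$ shrinks to $X\ominus U$. Furthermore, $X$ shrinks to every unit of $\A$.
\end{property}

\begin{proof}
Each neighbor of $U$ in the tree decomposition meets $U$ in a clique of size $k$ inside $\partial U$, hence exactly in $\partial U$. A vertex of $U\setminus\partial U$ lies in no other bag, so all its neighbors in $X$ lie in $U$. Fix a neighbor $W$ of $U$ in the tree, delete $U$, and join its other neighbors to $W$. Since $\partial U\subseteq W$, this is a tree decomposition of $G[X\ominus U]$. Newly adjacent bags intersect in $\partial U$. So $\A\setminus\{U\}$ is a $k$-assembly.

By Lemma~\ref{lem-dirac}, $U$ shrinks to $\partial U$. The deleted vertices have no neighbors in $X\setminus U$, so the same deletions shrink $X$ to $X\ominus U$. To shrink $X$ to a given unit, repeatedly remove a leaf of the tree other than that unit.
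\end{proof}

\begin{property}\label{ppt-append}
Let $U$ be pendant. Let $\sigma$ be an MCS ordering of $G[X\ominus U]$, and let $\beta\lambda$ be an MCS ordering of $G[U]$ in which $\beta$ orders $\partial U$. Then $\sigma\lambda$ is an MCS ordering of $G[X]$.
\end{property}

\begin{proof}
Consider the moment when the $i$-th vertex $v$ of $\sigma$ is chosen. The vertices of $X\ominus U$ have the same counts as in $G[X\ominus U]$. A vertex of $U\setminus\partial U$ has all its visited neighbors in $\partial U$, so its count is at most $\min\{k,i-1\}$. Since $X\ominus U$ is $k$-solid, the count of $v$ is at least this large by Lemma~\ref{lem-solid}(ii). So $v$ has maximum count. After $\sigma$, the remaining vertices have the same counts as in the search $\beta\lambda$ of $G[U]$.
\end{proof}

The following converse is a form of the fact, used in~\cite{RCWW22,RYL23}, that units are searched consecutively.

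\begin{property}\label{ppt-last}
Every MCS ordering $\sigma$ of $G[X]$ ends with $U\setminus\partial U$ for some pendant unit $U$.
\end{property}

\begin{proof}
Let $W$ be a unit. By Property~\ref{ppt-remove} and Lemma~\ref{lem-restrict}, $\sigma$ restricts to an MCS ordering of $G[W]$. By Lemma~\ref{lem-solid}(ii), the first $k+1$ vertices of $W$ form a clique, and every later vertex of $W$ has at least $k+1$ earlier neighbors in $W$. Let $f(W)$ be the $(k+1)$-st vertex of $W$.

Choose $U$ so that $f=f(U)$ is as late as possible. By Lemma~\ref{lem-ty}, $f$ and its earlier neighbors form a clique $Q$. A unit containing $Q$ shares at least $k+1$ vertices with $U$, so it is $U$. Thus $Q$ consists of the first $k+1$ vertices of $U$, and $f$ has count $k$ when it is chosen.

Let $W\neq U$ be a unit. If $f(W)=f$, then the first $k+1$ vertices of $W$ lie in $Q\subseteq U$, which is impossible. So $f(W)$ precedes $f$. If some vertex of $W$ did not precede $f$, the first such vertex would have count at least $k+1$ when $f$ is chosen, a contradiction. Hence all units other than $U$ lie entirely before $f$. Only $k$ vertices of $U$ precede $f$, and $|\partial U|\geq k$, so these vertices form $\partial U$. Therefore $U$ is pendant, and the suffix beginning at $f$ consists of $U\setminus\partial U$.
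\end{proof}

We now take the arcs into account. An ordering of $X\subseteq V(G)$ is \emph{valid} if it is an MCS ordering of $G[X]$ and $x$ precedes $y$ for every arc $(x,y)$ with both ends in $X$. As $R$ is acyclic, every clique has a valid ordering. For $S\subseteq X$, the pair $(X,S)$ is \emph{feasible} if some valid ordering of $X$ starts with $S$.

\begin{definition}[Reduction]
We write $X\red{\lambda}Y$ if $X$ shrinks to $Y$, the sequence $\lambda$ is an ordering of $X\setminus Y$, and $\sigma\lambda$ is valid for every valid ordering $\sigma$ of $Y$.
\end{definition}

\begin{lemma}\label{lem-reduction}
The following statements hold.
\begin{enumerate}
\item[(i)] If $X\red{\lambda}Y$ and $Y\red{\mu}Z$, then $X\red{\mu\lambda}Z$.
\item[(ii)] If $X\red{\lambda}Y$ and $S\subseteq Y$, then $(X,S)$ is feasible if and only if $(Y,S)$ is feasible.
\item[(iii)] If $X$ is a clique and $v\in X$ has no out-neighbor in $X$, then $X\red{(v)}X\setminus\{v\}$.
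\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(i) and the ``if'' direction of~(ii) follow from the definition. The ``only if'' direction follows from Lemma~\ref{lem-restrict}. Statement~(iii) holds because every ordering of a clique is an MCS ordering.
\end{proof}

Note that a reduction preserves feasibility for \emph{every} $S\subseteq Y$. It therefore remains useful when the required prefix is replaced by a subset.

Let $\A$ be an assembly with union $X$, and let $S\subseteq X$. A unit $U$ is \emph{$S$-free} if it is pendant, $S\cap U\subseteq\partial U$, and no arc goes from $U\setminus\partial U$ to $X\setminus U$.

\begin{lemma}\label{lem-peel}
Let $\A$ be a $k$-assembly with at least two units and union $X$. Let $S\subseteq X$ with $|S|\leq k$.
\begin{enumerate}
\item[(i)] If $U$ is $S$-free and $U\red{\lambda}\partial U$, then $X\red{\lambda}X\ominus U$ and $S\subseteq X\ominus U$.
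\item[(ii)] If $(X,S)$ is feasible, then $(U,\partial U)$ is feasible for some $S$-free unit $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion is immediate, and $X$ shrinks to $X\ominus U$ by Property~\ref{ppt-remove}. Let $\beta$ be a valid ordering of the clique $\partial U$. Then $\beta\lambda$ is valid. Hence $\lambda$ respects the arcs inside $U\setminus\partial U$, and no arc goes from $U\setminus\partial U$ to $\partial U$. As $U$ is $S$-free, no arc goes from $U\setminus\partial U$ to $X\ominus U$ at all. By Property~\ref{ppt-append}, $\sigma\lambda$ is valid for every valid ordering $\sigma$ of $X\ominus U$.

(ii) Let $\sigma$ be a valid ordering of $X$ starting with $S$, and let $U$ be given by Property~\ref{ppt-last}. The set $X\ominus U$ forms a prefix of $\sigma$ with more than $k$ vertices, so it contains $S$. No arc goes from the suffix $U\setminus\partial U$ to this prefix. Thus $U$ is $S$-free. The restriction of $\sigma$ to $U$ starts with $\partial U$, and it is valid by Property~\ref{ppt-remove} and Lemma~\ref{lem-restrict}.
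\end{proof}

Finally, fix a rooted clique tree $T$ of $G$.

\begin{definition}[Hierarchy]
The \emph{hierarchy} of $T$ is a rooted tree whose nodes, called \emph{pieces}, are subtrees of $T$. Its root is $T$. A piece consisting of one clique is a \emph{leaf}, and is identified with that clique. Any other piece $H$ is \emph{inner}. Its minimum edge weight is denoted by $k(H)$, its edges of this weight are its \emph{cut edges}, and its children are the components obtained by deleting the cut edges.
\end{definition}

Let $\vv(H)$ be the union of the cliques of $H$. A piece counts as an ancestor and as a descendant of itself.

\begin{property}\label{ppt-hierarchy}
For every inner piece $H$, the sets $\vv(U)$ of its children $U$ form a $k(H)$-assembly with union $\vv(H)$.
\end{property}

\begin{proof}
Every piece $P$ is a tree decomposition of $G[\vv(P)]$. Indeed, if $x,y\in\vv(P)$ are adjacent, then $P$, the subtree of cliques containing $x$, and the subtree of cliques containing $y$ intersect pairwise. So they have a common node.

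Let $k=k(H)$. Contracting each child of $H$ into a single bag gives a tree decomposition of $G[\vv(H)]$. Adjacent bags intersect in the label of the cut edge between them, a clique of size $k$. Every clique of $H$ is incident with an edge of $H$, so it has at least $k+1$ vertices. Every edge inside a child $U$ has weight at least $k+1$. By Lemma~\ref{lem-solid}(i), $\vv(U)$ is $(k+1)$-solid.
\end{proof}

When a child $U$ is regarded as a unit, we write $U$ for $\vv(U)$.

\begin{property}\label{ppt-size}
Every leaf $K$ has at most $|K|+1$ ancestors. Moreover,
\[\sum_{U\neq T}\bigl(1+k(\parent(U))\bigr)\leq 2s,\]
where the sum ranges over the nonroot pieces.
\end{property}

\begin{proof}
The values $k(H)$ of the inner ancestors of $K$ are distinct nonnegative integers. They are smaller than $|K|$, since each such $H$ contains an edge incident with $K$. For the second statement, a piece with $p\geq2$ children has $p-1\geq p/2$ cut edges, and each edge of $T$ is a cut edge of exactly one piece. The sum is thus at most $2\sum_{e}(1+w(e))$, where $w(e)$ is the weight of the edge $e$ of $T$. The edge $e$ from $K$ to its parent in $T$ satisfies $1+w(e)\leq|K|$.
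\end{proof}

\section{A Peeling Algorithm for the \prob{PSOP}}

We now prove the main result.

\begin{theorem}\label{thm-main}
\prob{PSOP-MCS} restricted to chordal graphs can be solved deterministically in $O(n+m+r)$ time. If the graph is given by a clique tree whose cliques have total size $s$, it can be solved in $O(s+r)$ time. For a Yes-instance, an MCS ordering extending $R$ is found within the same time.
\end{theorem}

\begin{proof}
A clique tree can be computed in $O(n+m)$ time and $s\leq n+2m$, so it suffices to prove the bound $O(s+r)$. Let $T$ be the rooted clique tree.

The algorithm works with \emph{states}. A state $\Sigma$ on a piece $H$ consists of a set $X=X(\Sigma)\subseteq\vv(H)$ of remaining vertices and a list $\lambda=\lambda(\Sigma)$ of removed vertices. If $H$ is inner, the state also contains a family $\A$ of children of $H$ with union $X$. Some units $U\in\A$ may be \emph{suspended}. Each of them carries a set $B_U$ and a state $\Sigma_U$ on a descendant of $U$. The \emph{initial state} $\init(H)$ has $X=\vv(H)$ and an empty list. If $H$ is inner, its family consists of all children of $H$, none of them suspended.

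Algorithm~\ref{alg-peel} tries to reduce $X$ to a given set $S$. Boundaries and freeness always refer to the current family $\A$. The call in Line~\ref{line-trial} is the \emph{trial} of $U$, and the call in Line~\ref{line-descent} is the \emph{descent} from $H$ into $U$.

\begin{algorithm}[htbp]
\caption{$\Peel(\Sigma,S)$}\label{alg-peel}
\begin{tabular}{lp{0.8\textwidth}}
\textbf{Input:} & A state $\Sigma$ on a piece $H$, with components $X$, $\lambda$, $\A$, and a set $S\subseteq X$.\\
\textbf{Output:} & A state on a descendant of $H$.
\end{tabular}
\begin{algorithmic}[1]
\If{$H$ is a leaf}
  \While{some $v\in X\setminus S$ has no out-neighbor in $X$}
    \State $X\gets X\setminus\{v\}$; \ $\lambda\gets(v)\lambda$;
  \EndWhile
  \State \Return $\Sigma$;
\EndIf
\While{$|\A|\geq2$}
  \If{every $S$-free unit is suspended} \Return $\Sigma$;\label{line-stuck}
  \EndIf
  \State let $U$ be an $S$-free unit that is not suspended; \ $B_U\gets\partial U$;
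  \State $\Sigma_U\gets\Peel(\init(U),B_U)$;\label{line-trial}
  \If{$X(\Sigma_U)=B_U$}
    \State $X\gets X\ominus U$; \ $\A\gets\A\setminus\{U\}$; \ $\lambda\gets\lambda(\Sigma_U)\lambda$;
  \Else
    \State suspend $U$;
  \EndIf
\EndWhile
\State let $U$ be the only unit of $\A$;
\If{$U$ is not suspended} $\Sigma_U\gets\init(U)$;
\EndIf
\State $\lambda(\Sigma_U)\gets\lambda(\Sigma_U)\lambda$;\label{line-append}
\State \Return $\Peel(\Sigma_U,S)$;\label{line-descent}
\end{algorithmic}
\end{algorithm}

The whole algorithm has three steps.
\begin{description}
\item[Step 1] Compute the hierarchy of $T$ and the data of Claim~\ref{claim-pre} below.
\item[Step 2] Compute $\Sigma^\star=\Peel(\init(T),\emptyset)$.
\item[Step 3] If $X(\Sigma^\star)=\emptyset$, output $\lambda(\Sigma^\star)$. Otherwise, answer no.
\end{description}

We first prove correctness. Let $P$ and $S$ be vertex sets. A state on $H$ is \emph{sound for $(P,S)$} if Condition~(a) holds and, when $H$ is inner, Conditions~(b) and~(c) hold as well.
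\begin{enumerate}
\item[(a)] $P\red{\lambda}X$ and $S\subseteq X$.
\item[(b)] $\A$ is a $k(H)$-assembly and $|S|\leq k(H)$.
\item[(c)] For every suspended $U\in\A$, we have $|B_U|=k(H)$ and $\partial U\cup(S\cap U)\subseteq B_U$, the pair $(U,B_U)$ is infeasible, and $\Sigma_U$ is sound for $(U,B_U)$.
\end{enumerate}
This recursive definition is well founded, since $\Sigma_U$ is a state on a proper descendant of $H$. Observe that a state that is sound for $(P,S)$ is sound for $(P,S')$ whenever $S'\subseteq S$.

\begin{claim}\label{claim-correct}
If $\Sigma$ is a state on $H$ that is sound for $(P,S)$, then $\Peel(\Sigma,S)$ returns a state $\Sigma'$ on a descendant of $H$ that is sound for $(P,S)$. If $X(\Sigma')\neq S$, then $(P,S)$ is infeasible.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-correct}.}
We use induction on the height of $H$. If $H$ is a leaf, every deletion preserves soundness by Lemma~\ref{lem-reduction}(i) and~(iii). Suppose that $X\neq S$ at the end. An ordering of $X$ that starts with $S$ has its last vertex in $X\setminus S$, and this vertex has an out-neighbor in $X$. So $(X,S)$ is infeasible, and by Lemma~\ref{lem-reduction}(ii) so is $(P,S)$.

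Let $H$ be inner. Each iteration of the loop removes or suspends a unit, and we check that it preserves soundness. We have $|B_U|=k(H)$, which is less than $k(U)$ if $U$ is inner. By Property~\ref{ppt-hierarchy}, $\init(U)$ is sound for $(U,B_U)$, so the induction hypothesis applies to the trial. If $X(\Sigma_U)=B_U$, then $U\red{\lambda(\Sigma_U)}\partial U$. Removing $U$ preserves~(a) by Lemmas~\ref{lem-peel}(i) and~\ref{lem-reduction}(i). It preserves~(b) by Property~\ref{ppt-remove}, and~(c) because boundaries can only lose vertices. If $X(\Sigma_U)\neq B_U$, then $(U,B_U)$ is infeasible, and $U$ satisfies~(c) because it is $S$-free. The call can end in two ways.

\begin{description}
\item[Case 1:] it returns in Line~\ref{line-stuck}.

Every $S$-free unit $U$ is suspended. Since $\partial U\subseteq B_U$ and both sets have size $k(H)$, they are equal, and $(U,\partial U)$ is infeasible. By Lemma~\ref{lem-peel}(ii), $(X,S)$ is infeasible. By Lemma~\ref{lem-reduction}(ii), so is $(P,S)$.

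\item[Case 2:] it descends into $U$.

Now $S\subseteq X=U$. If $U$ is not suspended, then $\init(U)$ is sound for $(U,S)$, because $|S|\leq k(H)$. If $U$ is suspended, then~(c) gives
\begin{equation}\label{eq-nested}
S=S\cap U\subseteq B_U,
\end{equation}
so the stored state $\Sigma_U$ is sound for $(U,S)$. In both cases, $P\red{\lambda}U$ and Lemma~\ref{lem-reduction}(i) show that $\Sigma_U$ is sound for $(P,S)$ after Line~\ref{line-append}. The induction hypothesis applied to the descent proves the claim.
\end{description}

The state $\init(T)$ is sound for $(V(G),\emptyset)$. If $X(\Sigma^\star)=\emptyset$, then $V(G)\red{\lambda(\Sigma^\star)}\emptyset$, so $\lambda(\Sigma^\star)$ is a valid ordering of $V(G)$. Otherwise $V(G)$ has no valid ordering. Hence the algorithm is correct.

It remains to implement it in $O(s+r)$ time. States are modified in place and passed by reference. The lists $\lambda$ are linked lists, so concatenation takes constant time. The sets $S$ are passed as lists.

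\begin{claim}\label{claim-calls}
At most one state is created on each piece. The sum of $1+|S|$ over all calls is $O(s)$. In successive calls on the same state, each set $S$ is contained in the previous one.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-calls}.}
A state on a child $U$ of $H$ is created only by a state on $H$. This happens in the trial of $U$, or just before the descent if $U$ was never tried. A unit is tried at most once, and a state is never used again after its descent. The first statement follows by induction from the root.

There is thus at most one trial of each nonroot piece $U$, with $|S|=k(\parent(U))$, and at most one descent from each inner piece $H$, with $|S|\leq k(H)$. Property~\ref{ppt-size} gives the second statement.

Descents pass $S$ on unchanged. Hence the state returned by the trial of $U$ was last called with the set $B_U$. A state is called again only when it is resumed in a descent into a suspended unit $U$, and then~\eqref{eq-nested} applies. This proves the claim.
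\medskip

Call an arc $(x,y)$ \emph{long} if $x$ and $y$ are nonadjacent. Two distinct children of a piece intersect in a clique, so at most one of them contains both ends of a long arc. The pieces $H$ with $x,y\in\vv(H)$ therefore form a path starting at the root. The deepest of them is the \emph{home} of the arc. It is an inner piece. Let $r_H$ be the number of arcs with home $H$.

\begin{claim}\label{claim-pre}
The hierarchy, the labels of $T$, the long arcs, and their homes can be computed in $O(s+r)$ time. Afterwards, given an inner piece $H$ with $p$ children and a set $Y\subseteq\vv(H)$, we can list for every $v\in Y$ the children containing $v$, in total time $O(|Y|+p(1+k(H)))$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-pre}.}
A traversal of $T$ from the root finds all cliques $K^v$. The label of the edge from $K$ to its parent is $L(K)=\{v\in K: K^v\neq K\}$; for the root this set is empty. Each piece is split into its children in time proportional to its number of cliques. By Property~\ref{ppt-size}, this takes $O(s)$ time in total. Within the same bound we store, for each leaf, an array of its ancestors indexed by depth.

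Let $\tp(H)$ be the clique of $H$ closest to the root of $T$, and let $L(H)=L(\tp(H))$. Since the cliques containing $v$ form a subtree,
\begin{equation}\label{eq-member}
v\in\vv(H)\quad\Longleftrightarrow\quad K^v\text{ is a node of }H\ \text{ or }\ v\in L(H).
\end{equation}
The edge above $\tp(H)$, if it exists, is a cut edge of a proper ancestor of $H$. So $|L(H)|\leq k(\parent(H))$ for $H\neq T$, and $\sum_H|L(H)|=O(s)$.

Let $v\in\vv(H)$. The highest clique of $H$ containing $v$ is $K^v$ if $K^v$ is a node of $H$, and is $\tp(H)$ otherwise. The ancestor arrays give the child of $H$ containing this clique in constant time. The other children containing $v$ are exactly the children $U$ with $\tp(U)\neq\tp(H)$ and $v\in L(U)$. One scan of these sets $L(U)$ proves the second statement.

For an arc with ends $x$ and $y$, let $a(x,y)$ be the deepest ancestor $H$ of $K^y$ with $x\in\vv(H)$, and define $a(y,x)$ symmetrically. If $x$ and $y$ are adjacent, the highest clique containing both is $K^x$ or $K^y$. Hence they are adjacent if and only if $a(x,y)$ or $a(y,x)$ is a leaf. If they are nonadjacent, the home $H$ has $K^x$ or $K^y$ as a node, since otherwise both vertices lie in the clique $L(H)$ by~\eqref{eq-member}. So the home is the deeper of $a(x,y)$ and $a(y,x)$.

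By~\eqref{eq-member}, $a(x,y)$ is the deeper of two pieces. The first is the lowest common ancestor of $K^x$ and $K^y$ in the hierarchy. Such ancestors can be found in constant time after linear preprocessing~\cite{HT84}. The second is the deepest ancestor $H$ of $K^y$ with $x\in L(H)$, if there is one. To find it, traverse the hierarchy depth first and keep a stack for each vertex. On entering $H$, push $H$ onto the stacks of the vertices in $L(H)$, and pop it on leaving. At the leaf $K^y$, the required piece is on top of the stack of $x$. One traversal handles all arcs in $O(s+r)$ time. This proves the claim.
\medskip

The remaining two claims use counters in the manner of topological sorting~\cite{Kahn62}, as does Scheffler's algorithm for generic search~\cite{Sch22}. A scratch array indexed by $V(G)$ is used to mark vertices. Marks are erased after each use, and before any recursive call.

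\begin{claim}\label{claim-inner}
The total work on states of inner pieces is $O(s+r)$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-inner}.}
Let $H$ have $p$ children, and let $k=k(H)$. For $v\in X$ define
\[c(v)=|S\cap\{v\}|+|\{U\in\A: v\in U\}|+|\{y\in X:(v,y)\text{ is an arc with home }H\}|.\]
For $U\in\A$, let $h(U)$ be the number of vertices $v\in U$ with $c(v)\geq2$. We show that, while $|\A|\geq2$,
\begin{equation}\label{eq-free}
h(U)\geq k,\quad\text{with equality if and only if $U$ is $S$-free.}
\end{equation}
Every vertex of $\partial U$ is counted in $h(U)$, and $|\partial U|\geq k$. Let $x\in U\setminus\partial U$, and let $(x,y)$ be an arc with $y\in X$. If $y\in U$, the arc does not have home $H$. If $y\notin U$, then no unit of $\A$ contains both ends, so the arc is long. No removed child contains both ends either, as a removed child meets $X$ in a clique. So the arc has home $H$. Thus $x$ is counted exactly when it belongs to $S$ or has an out-neighbor in $X\setminus U$. This proves~\eqref{eq-free}. In the case of equality, the counted vertices form $\partial U$.

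At the first call on the state, declare a vertex \emph{relevant} if it lies in $S$, lies in the label of a cut edge of $H$, or is an end of an arc with home $H$. Any other vertex has $c(v)=1$ for as long as it is in $X$, so we ignore it, and we do not store $X$. For each relevant $v$ we create a record. It holds $c(v)$, the list of children containing $v$, and pointers to the records of the tails of the arcs with home $H$ that enter $v$. Each child $U$ stores $h(U)$ and the records of its relevant vertices. The state stores the records of the vertices of $S$, and a queue of the untried units with $h(U)=k$. By Claim~\ref{claim-pre}, this takes $O(|S|+p(1+k)+r_H)$ time.

Two events change the counters. At a later call, the previous set $S_{\mathrm{old}}$ contains the new set $S$. We decrement $c(v)$ for $v\in S_{\mathrm{old}}\setminus S$, finding these vertices in $O(1+|S_{\mathrm{old}}|)$ time. When a unit $U$ is removed, we decrement $c(v)$ for its relevant vertices. Those that reach $0$ leave $X$, and for each arc $(x,v)$ with home $H$ entering such a vertex we decrement $c(x)$. (The tail $x$ is still in $X$, since $c(x)\geq2$ as long as $v\in X$.)

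When $c(v)$ drops from $2$ to $1$, the vertex $v$ lies in exactly one unit $W$ of $\A$. We find $W$ by scanning the list of $v$, decrement $h(W)$, and enqueue $W$ if $h(W)$ becomes $k$. Counters never increase, so this scan happens at most once per record. By~\eqref{eq-free}, while $|\A|\geq2$ the queue holds exactly the $S$-free units that are not suspended.

For a trial, $B_U$ is read off the records of $U$. The test $X(\Sigma_U)=B_U$ takes constant time. If $\Sigma_U$ is on a leaf, we compare sizes. If it is on an inner piece $H'$, the test fails, because soundness gives $|X(\Sigma_U)|>k(H')\geq|B_U|$.

The work on the state is therefore $O(p(1+k)+r_H)$, plus a constant times the sum of $1+|S|$ over its calls. Property~\ref{ppt-size}, Claim~\ref{claim-calls}, and $\sum_H r_H\leq r$ prove the claim.

\begin{claim}\label{claim-leaf}
The total work on states of leaves is $O(s+r)$.
\end{claim}

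\noindent\textit{Proof of Claim~\ref{claim-leaf}.}
Say that $v$ is \emph{exposed} at a leaf $K$ if $v\in X\setminus S$ in some call on the state of $K$. We show that each vertex is exposed at no more than one leaf.

If $v\in S$ in some call, then $v$ is not exposed during that call or any call nested in it. Indeed, a descent keeps $S$, and a trial of a unit $U$ containing $v$ has $v\in S\cap U\subseteq B_U$.

Suppose that $v$ is exposed at $K$ and later at $K'\neq K$. Let $H$ be the lowest common ancestor of $K$ and $K'$, and let $U$ and $U'$ be its children above $K$ and $K'$, respectively. Calls on descendants of a child of $H$ occur only during its trial or after the descent into it. After the descent into $U$, no call reaches $K'$. So the call on $K$ occurs during the trial of $U$. At that time $U'\in\A$, since removed units are never entered again. Then $v\in U\cap U'\subseteq B_U$, so $v$ is not exposed during this trial, a contradiction.

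We keep a global array $e$, where $e(v)=K$ if $v$ has been exposed at $K$ and has not been deleted. In a call on $K$, the newly exposed vertices are those of $S_{\mathrm{old}}\setminus S$, where $S_{\mathrm{old}}=K$ at the first call. We set their entries of $e$ and mark $S$. Now $y\in X$ if and only if $y$ is marked or $e(y)=K$. For each newly exposed $v$, we scan its outgoing arcs to compute the number $d(v)$ of its out-neighbors in $X$. Exposed vertices with $d(v)=0$ are queued for deletion. When $v$ is deleted, we update $|X|$ and decrement $d(x)$ for every arc $(x,v)$ with $e(x)=K$.

Over the whole algorithm, each arc is scanned at most once from its tail and at most once from its head. The remaining work is $O(|K|)$ per leaf, plus a constant times the sum of $1+|S|$ over all calls. This proves the claim.
\medskip

Claims~\ref{claim-pre}--\ref{claim-leaf} give the running time $O(s+r)$.
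\end{proof}

A first or a last vertex can be prescribed by $n-1$ additional arcs, so Theorem~\ref{thm-main} also covers the rooted \prob{PSOP}. In the rooted generalized search tree problem of~\cite{KS26}, we are given a rooted spanning tree and seek a search ordering in which every parent precedes its children. This takes $n-1$ arcs. For MCS on chordal graphs, Theorem~\ref{thm-main} thus lowers the bound for that problem from $O(n^4)$ to $O(n+m)$.

\section{Two Hardness Results}

We show that two natural extensions of Theorem~\ref{thm-main} meet obstacles. The first concerns the graph class.

\begin{theorem}\label{thm-np}
\prob{PSOP-MCS} is NP-complete on graphs that become a forest, and hence chordal, after the deletion of one vertex.
\end{theorem}

\begin{proof}
Membership in NP is clear. Take a \prob{3-Sat} formula with three literals in each clause. Create adjacent vertices $z$ and $t$. For each variable $x_i$, add a path $x_i\,b_i\,\bar x_i$ and join the two literal vertices $x_i$ and $\bar x_i$ to $z$. For the $j$-th clause, add a vertex $c_j$ and three paths $z\,d_{jh}\,e_{jh}\,c_j$, for $h=1,2,3$. Deleting $z$ leaves a forest. The arcs are $(z,v)$ for all $v\neq z$, all pairs $(c_j,t)$ and $(t,b_i)$, and $(\ell,d_{jh})$ whenever $\ell$ is the $h$-th literal of the $j$-th clause. They form an acyclic relation.

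Suppose that there is a valid ordering. The vertex $t$ has count $1$ when it is chosen, and every $b_i$ is then unvisited. So at most one of $x_i$ and $\bar x_i$ precedes $t$, and some assignment makes all literals before $t$ true. The graph is connected, so every prefix of an MCS ordering induces a connected graph. The prefix before $t$ contains $z$ and $c_j$. It therefore contains some $d_{jh}$, and hence the corresponding literal. Thus every clause is satisfied.

Conversely, take a satisfying assignment. Visit $z$ and then all true literals. For each $j$, choose $h$ so that the $h$-th literal of the $j$-th clause is true, and visit $d_{jh},e_{jh},c_j$. Then visit $t$. Up to this point no count exceeds $1$, and each vertex after $z$ is chosen with count $1$. Next, for each $i$, visit the false literal and then $b_i$. Finally, visit each remaining $d_{jh}$ followed by $e_{jh}$. In each of these pairs, the first vertex has the maximum count $1$, and the second is then the only vertex of count $2$. The result is an MCS ordering that respects all arcs.
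\end{proof}

The second concerns the output. By Theorem~\ref{thm-main}, any one start vertex can be tested in linear time. Testing all of them in linear time would detect triangles in $N$-vertex graphs in $O(N^2)$ time, which to our knowledge is open.

\begin{theorem}\label{thm-triangle}
Given a graph $F$ with $N$ vertices, one can construct in $O(N^2)$ time a split graph $G$ with $3N$ vertices, an acyclic set $R$ of arcs, and vertices $c_v$ for $v\in V(F)$, with the following property. Some MCS ordering of $G$ extending $R$ starts at $c_v$ if and only if $v$ lies in no triangle of $F$.
\end{theorem}

\begin{proof}
Let $C=\{a_u,b_u:u\in V(F)\}$ be a clique, and let $\{c_v:v\in V(F)\}$ be an independent set. For all $u,v\in V(F)$, join $c_v$ to $b_u$ if $uv\in E(F)$, and to $a_u$ otherwise. For each $uw\in E(F)$, add the arcs $(a_u,b_w)$ and $(a_w,b_u)$. Let $C_v$ be the neighborhood of $c_v$. An arc $(a_u,b_w)$ goes from $C\setminus C_v$ to $C_v$ exactly when $u$, $v$, and $w$ form a triangle.

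Since $c_v$ is simplicial, an MCS ordering that starts at $c_v$ continues with $C_v$, as in the proof of Lemma~\ref{lem-restrict}. If $v$ lies in a triangle, such an ordering violates an arc. If $v$ lies in no triangle, visit $c_v$, then $C_v$, then $C\setminus C_v$, and then the remaining vertices. Within each of the two parts of $C$, put the vertices $a_u$ first. This ordering extends $R$. Each vertex of $C_v$ is adjacent to all earlier vertices. Each vertex of $C\setminus C_v$ is adjacent to all earlier vertices except $c_v$, which by then has no unvisited neighbor. After $C$, all counts equal $N$. So this is an MCS ordering.
\end{proof}

\section{Conclusion}

The \prob{PSOP} of MCS on chordal graphs can be solved in time linear in the size of the input, whether the graph is given by adjacency lists or by a clique tree. This settles the question on the running time raised by Rong, Yang, and Li~\cite{RYL23}, and extends Scheffler's linear bound~\cite{Sch25} from split graphs to all chordal graphs.

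Two questions remain. Theorem~\ref{thm-np} shows that a single additional vertex makes the problem hard, but it does not cover graphs that differ from a chordal graph in a bounded number of edges. Also, all possible start vertices can be listed in $O(n(s+r))$ time by $n$ runs of our algorithm. In view of Theorem~\ref{thm-triangle}, it is natural to ask whether this can be done in matrix multiplication time.

\end{document}
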